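\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cDo}{\mathring{\mathcal D}}
\newcommand{\cL}{\mathcal L}
\newcommand{\gF}{\mathfrak F}
\newcommand{\gFo}{\mathring{\mathfrak F}}
\newcommand{\gK}{\mathfrak K}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ka}{\kappa}
\newcommand{\pl}{\partial}
\newcommand{\hr}{\hookrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Localization of Anisotropic Function Spaces]
{Localization of Anisotropic Function Spaces on Singular Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
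A short proof is given of H.~Amann's retraction theorem for weighted
anisotropic Bessel potential and Besov spaces on cylinders over singular
manifolds with boundary. All real orders are covered, and so are the spaces
with vanishing boundary values. The theorem is derived from one Sobolev
estimate in a single chart, by means of a class of localization operators
which is closed under transposition. The isotropic theory, estimates for
coordinate changes, and the Fourier analytic theory of the model spaces are
not needed.
\end{abstract}

\maketitle

\section{Introduction}

To work with function spaces on a noncompact manifold one has to compare
them, chart by chart and with uniform constants, with spaces on $\R^m$ and on
a half-space. For weighted anisotropic Bessel potential and Besov spaces on a
space-time cylinder over a singular manifold, this comparison is the
retraction theorem of H.~Amann \cite[Theorem~9.3]{A}. A section is cut into
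pieces by a partition of unity. Each piece is carried to a model cylinder,
where its time variable is dilated by a factor depending on the chart. The
theorem says that, for every real order, this identifies the space on the
manifold with a complemented subspace of an $\ell_p$-sum of model spaces. It
is the main result of~\cite{A}, and the embedding, trace, and interpolation
theorems of that paper rest on it.

The proof in~\cite{A} draws on three bodies of results. The first is the
isotropic retraction theorem of~\cite{Aiso}, extended to bundle-valued tensor
fields. The second consists of estimates for the transition operators between
overlapping charts. The third is the Fourier analytic theory of anisotropic
spaces on Euclidean spaces, half-spaces, and corners developed in the
monograph~\cite{Abook}. It serves to identify the model spaces and to provide
their density and interpolation properties.

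Our purpose is to show that all three can be dispensed with. There are three
reasons for this.
\begin{itemize}
\item In a single chart the rescaling map preserves the anisotropic Sobolev
norms up to uniform constants. The retraction and the coretraction can both
be estimated directly from this fact, so two charts are never compared.
\item If arbitrary cut-off functions are admitted, then the transpose of a
localization operator is an assembling operator, and vice versa. Thus the
same estimate takes care of the negative orders.
\item The spaces on the manifold and the model spaces are produced from
Sobolev spaces by one and the same construction. It respects retractions and
commutes with $\ell_p$-sums. Hence there is no need to know what the
resulting model spaces are.
\end{itemize}
Apart from elementary analysis, we use only the textbook properties of
interpolation functors listed at the beginning of Section~\ref{sec-I}.

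The theorem and the localization maps are Amann's. So is the general route,
which the definitions dictate: integer orders first, then interpolation, then
duality. The volume factor in the transposed maps also appears in
\cite{A,Aiso}. Describing Sobolev norms through a uniform partition of unity
is a classical device for manifolds of bounded geometry; see
M.A.~Shubin~\cite{Sh}, H.~Triebel~\cite{T86}, N.~Gro{\ss}e and
C.~Schneider~\cite{GS}, and B.~Ammann, N.~Gro{\ss}e, and
V.~Nistor~\cite{AGN}. A recent account of retractions in that isotropic
setting is \cite[Section~14.4]{VSD}. What we add is the reduction of the
anisotropic theorem to the three observations above. We are not aware of an
earlier proof of it which avoids the machinery of \cite{Aiso} and
\cite{Abook}.

Section~\ref{sec-S} contains the hypotheses and the definition of the spaces.
The local estimate is proved in Section~\ref{sec-L}, and the passage to
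arbitrary orders is prepared in Section~\ref{sec-I}. In Section~\ref{sec-R}
we state and prove the theorem. Two conventions of~\cite{A}, the sign of a
weight exponent and the topology of a space of test sections, have to be read
as they are used in the proof there. We explain this in Remarks~\ref{rem},
where we also show that the statement fails otherwise.

\section{Singular Manifolds and Anisotropic Spaces}\label{sec-S}

In this section we fix the setting. We write $f\sim g$ if $f/c\le g\le cf$,
where $c\ge1$ never depends on the chart or on the section under
consideration. The symbol $\doteq$ denotes equality with equivalent norms,
and $\N$ contains~$0$.

Let $(M,g)$ be a separable $m$-dimensional Riemannian manifold, possibly with
boundary and possibly disconnected, and let
$\rho\in C^\infty(M,(0,\infty))$. Let $G$ be a vector bundle of finite rank
over~$M$, with scalar field $\K\in\{\R,\mathbb C\}$, bundle metric~$h_G$, and
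metric connection~$D$. For $\sigma,\tau\in\N$ the bundle
\[
V:=TM^{\otimes\sigma}\otimes T^*M^{\otimes\tau}\otimes G
\]
carries the induced norm $|\cdot|$ and the connection $\nabla$ induced by $D$
and the Levi-Civita connection. Throughout,
\[
\boxed{\ 1<p<\infty,\quad \lambda,\mu\in\R,\quad r\in\N\setminus\{0\},\quad
J\in\{\R,[0,\infty)\},\quad \gF\in\{H,B\}.\ }
\]
By the \emph{cylinder} $Z$ we mean $M\times J$ together with these data. The
\emph{dual cylinder} $Z^\sharp$ is obtained by replacing $(V,p,\lambda)$ by
$(V',p',-\lambda)$, where
$V'=TM^{\otimes\tau}\otimes T^*M^{\otimes\sigma}\otimes G'$ has the dual
metric and connection. The exponent $\mu$ is not changed.

We denote by $\cD(Z)$ the LF-space of smooth compactly supported sections of
$V$ over $M\times J$, and by $\cDo(Z)$ the LF-space of those supported in the
interior. For $k\in\N$ and $U$ open in~$M$ we put
\begin{equation}\label{norm}
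\|u\|_{k;U}^p:=\int_{U\times J}\rho^{(\lambda+\tau-\sigma)p}
\Bigl(\sum_{i=0}^{kr}\rho^{ip}\,|\nabla^iu|^p
+\rho^{k\mu p}\,|\pl_t^ku|^p\Bigr)\,dV_g\,dt .
\end{equation}
The \emph{Sobolev space} $W_k(Z)$ consists of all locally integrable sections
for which these derivatives, taken in the sense of distributions in the
interior, are functions and $\|u\|_k:=\|u\|_{k;M}$ is finite. It is isometric
to a closed subspace of a finite product of weighted $L_p$-spaces, hence a
reflexive Banach space. Note that $W_k(Z)\hr W_0(Z)$, and that the weighted
Lebesgue spaces $W_0(Z)$ and $W_0(Z^\sharp)$ are dual to each other under
\[
\langle w,u\rangle_Z:=\int_{M\times J}\langle w,u\rangle\,dV_g\,dt .
\]

Let $(\cdot,\cdot)_\theta$ be the complex interpolation functor if $\gF=H$
(applied to complexifications if $\K=\R$), and the real functor
$(\cdot,\cdot)_{\theta,p}$ if $\gF=B$. The \emph{Bessel potential} and
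\emph{Besov spaces} of order $s>0$ are
\begin{equation}\label{pos}
\gF^s(Z):=\begin{cases}
(W_k(Z),W_{k+1}(Z))_{(s-kr)/r},&kr<s<(k+1)r,\\
(W_k(Z),W_{k+2}(Z))_{1/2},&s=(k+1)r,
\end{cases}
\end{equation}
and $\gFo^s(Z)$ is the closure of $\cDo(Z)$ in $\gF^s(Z)$. We set
\begin{equation}\label{neg}
\gF^{-s}(Z):=\bigl(\gFo^s(Z^\sharp)\bigr)',\qquad s>0 .
\end{equation}
Since $\gFo^s(Z^\sharp)$ is densely embedded in $W_0(Z^\sharp)$, the pairing
yields an embedding $W_0(Z)\hr\gF^{-s}(Z)$. Finally,
\begin{equation}\label{zero}
H^0(Z):=W_0(Z),\qquad
B^0(Z):=\bigl(H^{-1/(2p)}(Z),H^{1/(2p)}(Z)\bigr)_{1/2,p}.
\end{equation}
It is clear from these definitions that $\cD(Z)$ embeds continuously in each
$W_k(Z)$ and each $\gF^s(Z)$. In~\cite{A} these spaces are denoted by
$W_p^{kr/\vec r,\vec\omega}$ and $\gF_p^{s/\vec r,\vec\omega}$, with
$\vec\omega=(\lambda,\mu)$; see Remarks~\ref{rem}.

We now impose the geometric hypotheses. Let $\gK$ be a countable atlas of
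charts $\ka\colon U_\ka\to Q_\ka:=(-1,1)^m\cap X_\ka$. Here $X_\ka=\R^m$ if
$U_\ka\cap\pl M=\emptyset$, and $X_\ka=[0,\infty)\times\R^{m-1}$ otherwise.
Over each $U_\ka$ a trivialization of~$G$ is given, whose fiber is a fixed
Hilbert space~$F$. We write $\ka_*$ for the resulting local representation of
functions, tensors, and sections. Thus sections of~$V$ become functions with
values in $E:=(\K^m)^{\otimes\sigma}\otimes((\K^m)')^{\otimes\tau}\otimes F$.
We put
\[
\rho_\ka:=\rho(\ka^{-1}(0)),\qquad g_\ka:=\rho_\ka^{-2}\,\ka_*g,\qquad
\gamma_\ka:=\sqrt{\det g_\ka}.
\]
A family $(f_\ka)$ of smooth scalar or matrix-valued functions on the
sets~$Q_\ka$ is called \emph{uniform} if
$\sup_\ka\|\pl^\alpha f_\ka\|_\infty<\infty$ for each $\alpha\in\N^m$. We
assume:
\begin{itemize}
\item[(H1)] No point of $M$ lies in more than $N$ of the sets~$U_\ka$.
\item[(H2)] $\ka_*\rho\sim\rho_\ka$, and the quadratic forms $g_\ka$ and
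$\ka_*h_G$ are equivalent to the inner products of $\R^m$ and~$F$, uniformly
in~$\ka$.
\item[(H3)] The metrics $g_\ka$ and the Christoffel symbols of~$D$ are
uniform families.
\item[(H4)] $(\pi_\ka^2)$ is a (locally finite) partition of unity, where
$\pi_\ka\colon M\to[0,1]$ is smooth with compact support in~$U_\ka$, and
$(\ka_*\pi_\ka)$ is uniform.
\end{itemize}
These conditions are contained in the standing hypotheses of
\cite[Section~9]{A}, namely a singularity datum, a fully uniformly regular
bundle, and a localization system. To see this for~$g_\ka$, write
$g_\ka=(\ka_*\rho/\rho_\ka)^2\,\ka_*(g/\rho^2)$. The conditions also hold
for~$Z^\sharp$ with the dual trivializations, since dualizing inverts the
matrix of~$h_G$ and replaces the Christoffel matrices by their negative
transposes. By (H2) and (H3), the families $(\gamma_\ka)$ and
$(1/\gamma_\ka)$ are uniform.

The \emph{model cylinder} $Y_\ka$ is $X_\ka\times J$ with the Euclidean
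metric, $\rho=1$, and the trivial bundle with fiber~$E$, so that
$\nabla=\pl_x$. As in~\cite{A}, the \emph{model spaces} $\gF^s(Y_\ka)$ are
the corresponding special cases of \eqref{pos}--\eqref{zero}. We regard the
disjoint union $\bY:=\bigsqcup_\ka Y_\ka$ as one more cylinder. Obviously,
\begin{equation}\label{union}
\cD(\bY)=\bigoplus_\ka\cD(Y_\ka),\quad
\cDo(\bY)=\bigoplus_\ka\cDo(Y_\ka),\quad
W_k(\bY)=\ell_p\bigl(W_k(Y_\ka)\bigr).
\end{equation}

\section{Local Representations}\label{sec-L}

This section contains all the estimates that involve the manifold. For a
section $u$ over $U_\ka\times J$ we set
\[
(T_\ka u)(x,t):=\rho_\ka^{\lambda+(m+\mu)/p}\,(\ka_*u)(x,\rho_\ka^\mu t),
\qquad (x,t)\in Q_\ka\times J .
\]
Since $J$ is invariant under dilations, $T_\ka$ is a bijection onto the
$E$-valued functions on $Q_\ka\times J$.

\begin{lemma}\label{lem-chart}
Suppose $k\in\N$. Then $\|T_\ka u\|_{k;Q_\ka}\sim\|u\|_{k;U_\ka}$, where the
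norm on the left is that of the model cylinder. If one side is defined and
finite, then so is the other.
\end{lemma}

\begin{proof}
(1) Christoffel symbols do not change if the metric is multiplied by a
constant. Hence those of $\ka_*g$ are those of~$g_\ka$, and they are uniform
by (H2) and~(H3). In the chart, $\nabla$ therefore acts on tensors of any
fixed type as $\pl_x$ plus multiplication by a uniform family of matrices. By
induction,
\[
\ka_*\nabla^iu=\pl_x^i\ka_*u+\sum_{j<i}b_{ij,\ka}\,\pl_x^j\ka_*u
\]
with uniform families $(b_{ij,\ka})$. This system is triangular with
identities on the diagonal, so its inverse has the same form. Both systems
are valid for distributions. Consequently, point-wise,
\begin{equation}\label{jet}
\sum_{i\le kr}|\ka_*\nabla^iu|^p\sim\sum_{i\le kr}|\pl_x^i\ka_*u|^p .
\end{equation}

(2) By (H2) we have
$\ka_*|\nabla^iu|\sim\rho_\ka^{\sigma-\tau-i}\,|\ka_*\nabla^iu|$, and the
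same relation with $i=0$ holds for~$\pl_t^ku$. Moreover, $dV_g$ becomes
$\rho_\ka^m\gamma_\ka\,dx$ with $\gamma_\ka\sim1$. Inserting this and
\eqref{jet} in \eqref{norm} gives
\[
\|u\|_{k;U_\ka}^p\sim\rho_\ka^{\lambda p+m}\int_{Q_\ka\times J}
\Bigl(\sum_{i\le kr}|\pl_x^i\ka_*u|^p
+\rho_\ka^{k\mu p}\,|\pl_t^k\ka_*u|^p\Bigr)\,dx\,dt .
\]
The substitution $t\mapsto\rho_\ka^\mu t$ shows that the right side equals
$\|T_\ka u\|_{k;Q_\ka}^p$.
\end{proof}

By a \emph{cut-off family} we mean a uniform family $a=(a_\ka)$ of
real-valued functions of~$x$ with $\supp a_\ka\subset\ka(\supp\pi_\ka)$. It
defines a \emph{localization operator} and an \emph{assembling operator},
\[
\Phi_au:=(a_\ka T_\ka u)_{\ka\in\gK},\qquad
\Psi_av:=\sum_\ka T_\ka^{-1}(a_\ka v_\ka),
\]
where all terms are extended by zero. The sum is locally finite. We write
$T_\ka^\sharp$, $\Phi_a^\sharp$, and $\Psi_a^\sharp$ for the same maps formed
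with the data of~$Z^\sharp$. Observe that $\gamma a:=(\gamma_\ka a_\ka)$ and
$a/\gamma:=(a_\ka/\gamma_\ka)$ are again cut-off families.

\begin{lemma}\label{lem-op}
Let $a$ be a cut-off family.
\begin{itemize}
\item[(i)] $\Phi_a\in\cL(W_k(Z),W_k(\bY))$ and
$\Psi_a\in\cL(W_k(\bY),W_k(Z))$ for $k\in\N$.
\item[(ii)] $\Phi_a\colon\cD(Z)\to\cD(\bY)$ and
$\Psi_a\colon\cD(\bY)\to\cD(Z)$ are continuous. The same holds with $\cDo$ in
place of~$\cD$.
\item[(iii)] As operators between the spaces~$W_0$, they have the transposes
\[
\Phi_a^\top=\Psi_{a/\gamma}^\sharp,\qquad
\Psi_a^\top=\Phi_{\gamma a}^\sharp .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(1) The function $a_\ka$ is independent of~$t$ and compactly supported in the
open subset $Q_\ka$ of~$X_\ka$. Thus Leibniz' rule gives
$\|a_\ka f\|_{k;X_\ka}\le c\,\|f\|_{k;Q_\ka}$. From Lemma~\ref{lem-chart}
and~(H1) we get
\[
\|\Phi_au\|_k^p\le c\sum_\ka\|u\|_{k;U_\ka}^p\le cN\,\|u\|_k^p .
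\]
At each point, at most $N$ terms of the sum defining $\Psi_av$, or of any of
its derivatives, are nonzero. H\"older's inequality and Lemma~\ref{lem-chart}
imply
\[
\|\Psi_av\|_k^p\le N^{p-1}\sum_\ka\|T_\ka^{-1}(a_\ka v_\ka)\|_{k;U_\ka}^p
\le c\sum_\ka\|v_\ka\|_k^p .
\]
This proves~(i).

(2) On sections supported in a fixed compact set, $\Phi_a$ and $\Psi_a$ have
only finitely many nonzero terms, by (H4) and \eqref{union}. Each term is
composed of multiplications by smooth functions, one of them compactly
supported in~$x$, and a diffeomorphism which preserves the interior. This
gives~(ii).

(3) We have
$\langle T_\ka^\sharp w,T_\ka u\rangle(x,t)
=\rho_\ka^{m+\mu}\,(\ka_*\langle w,u\rangle)(x,\rho_\ka^\mu t)$. Hence
\[
\int_{U_\ka\times J}\langle w,u\rangle\,dV_g\,dt
=\int_{Q_\ka\times J}\gamma_\ka\,\langle T_\ka^\sharp w,T_\ka u\rangle\,dx\,dt .
\]
Given $v\in W_0(\bY^\sharp)$ and $u\in W_0(Z)$, take
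$w=(T_\ka^\sharp)^{-1}(a_\ka v_\ka/\gamma_\ka)$ and sum over~$\ka$. This
yields
$\langle\Psi_{a/\gamma}^\sharp v,u\rangle_Z=\langle v,\Phi_au\rangle_\bY$.
Given $w\in W_0(Z^\sharp)$ and $v\in W_0(\bY)$, take
$u=T_\ka^{-1}(a_\ka v_\ka)$. This yields
$\langle w,\Psi_av\rangle_Z=\langle\Phi_{\gamma a}^\sharp w,v\rangle_\bY$.
In both cases the integrals converge absolutely, by (i) and H\"older's
inequality on~$\bY$.
\end{proof}

\section{Interpolation and Duality}\label{sec-I}

The hypotheses (H1)--(H4) play no role in this section. Besides the fact that
bounded operators can be interpolated, we use the following properties of the
functors $(\cdot,\cdot)_\theta$, $0<\theta<1$, on Banach couples.
\begin{itemize}
\item[(I1)] $X_0\cap X_1$ is dense in $(X_0,X_1)_\theta$
\cite[Theorems 3.4.2 and 4.2.2]{BL}.
\item[(I2)] If $X_0$ and $X_1$ are reflexive and $X_0\cap X_1$ is dense in
both, then $(X_0,X_1)_\theta$ is reflexive. This is the usual consequence of
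the duality theorems \cite[Theorem~3.7.1 and Corollary~4.5.2]{BL}.
\item[(I3)]
$(\ell_p(X_{0,\ka}),\ell_p(X_{1,\ka}))_\theta
\doteq\ell_p((X_{0,\ka},X_{1,\ka})_\theta)$ for a countable family of couples
\cite[Theorem~1.18.1]{T78}.
\end{itemize}

Let $Z_1$ and $Z_2$ be cylinders with the same $p$ and~$r$. We call
$A\in\cL(W_0(Z_1),W_0(Z_2))$ \emph{regular} if it maps $\cDo(Z_1)$ into
$\cDo(Z_2)$ and is bounded from $W_k(Z_1)$ into $W_k(Z_2)$ for each $k\in\N$.
It is \emph{admissible} if both $A$ and its transpose
$A^\top\in\cL(W_0(Z_2^\sharp),W_0(Z_1^\sharp))$ are regular. Identities and
compositions of admissible operators are admissible.

\begin{lemma}\label{lem-fun}
An admissible $A$ induces, for each $s\in\R$, an operator
$A_s\in\cL(\gF^s(Z_1),\gF^s(Z_2))$ which coincides with $A$ on~$\cD(Z_1)$.
The assignment $A\mapsto A_s$ preserves identities and compositions. If
$s>0$, then $A_s$ maps $\gFo^s(Z_1)$ into $\gFo^s(Z_2)$.
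\end{lemma}

\begin{proof}
Suppose $s>0$, and let $A_s$ be the restriction of~$A$. It is bounded by
\eqref{pos} and interpolation. As it maps $\cDo(Z_1)$ into $\cDo(Z_2)$, it
maps the closure of the first space into the closure of the second.

This uses only the regularity of~$A$. Hence $A^\top$ is bounded from
$\gFo^s(Z_2^\sharp)$ into $\gFo^s(Z_1^\sharp)$. Let $A_{-s}$ be the dual of
this operator. It acts between the spaces \eqref{neg}, and it extends~$A$
because $\langle A^\top w,u\rangle_{Z_1}=\langle w,Au\rangle_{Z_2}$.

For $\gF=H$ we set $A_0:=A$. For $\gF=B$ we let $A_0$ be the restriction of
the operator just constructed on $H^{-1/(2p)}(Z_1)$. The latter coincides
with~$A$ on $H^{1/(2p)}(Z_1)$, so $A_0$ is bounded by \eqref{zero}. In each
case identities and compositions are evidently preserved.
\end{proof}

\begin{lemma}\label{lem-sum}
Under the natural identifications,
$\gF^s(\bY)\doteq\ell_p(\gF^s(Y_\ka))$ for $s\in\R$, and
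$\gFo^s(\bY)\doteq\ell_p(\gFo^s(Y_\ka))$ for $s>0$.
\end{lemma}

\begin{proof}
For $s>0$ the first claim follows from \eqref{union} and~(I3). Finitely
supported sequences are dense in an $\ell_p$-sum. Hence the closure of
$\bigoplus_\ka\cDo(Y_\ka)$ is $\ell_p(\gFo^s(Y_\ka))$, which is the second
claim. We apply it to~$\bY^\sharp$ and use that the dual of an
$\ell_{p'}$-sum of Banach spaces is the $\ell_p$-sum of their duals, under
the sum of the pairings. This settles $s<0$. For $s=0$ we use \eqref{union}
if $\gF=H$, and (I3) once more if $\gF=B$.
\end{proof}

\begin{lemma}\label{lem-dense}
Let $Y=Y_\ka$ be a model cylinder. Then $\cD(Y)$ is dense in $W_k(Y)$ for
$k\in\N$, and in $\gF^s(Y)$ for $s\in\R$.
\end{lemma}

\begin{proof}
(1) Choose $\eta\in C_c^\infty((0,1)^{m+1})$ with integral~$1$, and put
\[
S_\varepsilon v(y):=\int\eta(z)\,v(y+\varepsilon z)\,dz,
\qquad y\in Y,\quad v\in L_p(Y,E).
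\]
The points $y+\varepsilon z$ lie in the interior of~$Y$. Thus $S_\varepsilon$
commutes with the derivatives occurring in \eqref{norm}. Furthermore,
$S_\varepsilon v$ is smooth on~$Y$, all its derivatives belong to~$L_p$, and
$S_\varepsilon v\to v$ in~$L_p$ as $\varepsilon\to0$. If
$\zeta\in C_c^\infty(\R^{m+1})$ equals~$1$ near~$0$, then
$\zeta(\cdot/R)S_\varepsilon v\to S_\varepsilon v$ in every $W_k(Y)$ as
$R\to\infty$, by Leibniz' rule. Hence $\cD(Y)$ is dense in
$W_k(Y)\cap W_l(Y)$ for all $k,l\in\N$. By~(I1) it is dense in $\gF^s(Y)$ for
$s>0$.

(2) Suppose $s>0$. By step~(1) for~$Y^\sharp$ and~(I2), the space
$\gF^s(Y^\sharp)$ is reflexive, and so is its closed subspace
$\gFo^s(Y^\sharp)$. A continuous linear form on $\gF^{-s}(Y)$ is therefore
given by a function in $\gFo^s(Y^\sharp)\subset L_{p'}(Y,E')$. If it vanishes
on~$\cD(Y)$, then this function is zero. Thus $\cD(Y)$ is dense in
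$\gF^{-s}(Y)$.

(3) The space $H^0(Y)$ is covered by step~(1). So is $H^{1/(2p)}(Y)$, which
is dense in $B^0(Y)$ by~(I1).
\end{proof}

\section{The Retraction Theorem}\label{sec-R}

The maps denoted by $\varphi_p^{\vec\omega}$ and $\psi_p^{\vec\omega}$
in~\cite{A} are
\[
\varphi u:=\bigl(T_\ka(\pi_\ka u)\bigr)_{\ka\in\gK},\qquad
\psi v:=\sum_\ka\pi_\ka T_\ka^{-1}v_\ka .
\]
We can now prove Theorem~9.3 of~\cite{A}.

\begin{theorem}\label{thm}
Assume {\rm(H1)--(H4)} and $s\in\R$. Then $\varphi$ and $\psi$ possess unique
continuous linear extensions such that the diagram
\[
\begin{CD}
\cD(Z)@>\varphi>>\bigoplus_\ka\cD(Y_\ka)@>\psi>>\cD(Z)\\
@VVV @VVV @VVV\\
\gF^s(Z)@>\varphi>>\ell_p\bigl(\gF^s(Y_\ka)\bigr)@>\psi>>\gF^s(Z)
\end{CD}
\]
commutes. All arrows are continuous, the vertical ones are dense embeddings,
and $\psi\varphi=\id$ in both rows. The same is true with $W_k$, $k\in\N$, in
place of~$\gF^s$. If $s>0$, then it is also true with $\cDo$ and $\gFo^s$ in
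place of $\cD$ and~$\gF^s$.
\end{theorem}

\begin{proof}
(1) We have $\varphi=\Phi_a$ and $\psi=\Psi_a$ for the cut-off family
$a=(\ka_*\pi_\ka)$, and $\psi\varphi u=\sum_\ka\pi_\ka^2u=u$ for
$u\in W_0(Z)$. Parts (i) and~(ii) of Lemma~\ref{lem-op} therefore give the
assertions about the upper rows and about the lower row for~$W_k$. They also
show that $\varphi$ and $\psi$ are regular. By part~(iii), their transposes
are regular as well, since (i) and~(ii) apply to~$Z^\sharp$.

Thus $\varphi$ and $\psi$ are admissible. By Lemma~\ref{lem-fun} they induce
bounded operators between $\gF^s(Z)$ and $\gF^s(\bY)$, and between
$\gFo^s(Z)$ and $\gFo^s(\bY)$ if $s>0$. These agree with $\varphi$ and $\psi$
on test sections, and $\psi_s\varphi_s=(\psi\varphi)_s=\id$.
Lemma~\ref{lem-sum} identifies the spaces on~$\bY$ with the $\ell_p$-sums in
the diagrams.

(2) The vertical arrows are continuous embeddings by Section~\ref{sec-S}. For
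$\gFo^s$ they are dense by definition and Lemma~\ref{lem-sum}. For $\gF^s$
and~$W_k$ the middle one is dense by Lemma~\ref{lem-dense}. The lower map
$\psi$ is continuous and onto, and it sends this dense subspace
into~$\cD(Z)$. Hence the outer embeddings are dense too. Density implies the
uniqueness of the extensions.
\end{proof}

We close by matching our conventions with those of~\cite{A}.

\begin{remarks}\label{rem}
\textbf{(a)} In~\cite{A} the anisotropic Sobolev space consists of those $u$
with $\|u\|_k<\infty$ for which $u(t)$ belongs, for almost all~$t$, to the
closure of the compactly supported smooth sections in the spatial Sobolev
norm. This is a closed subspace of $W_k(Z)$ containing~$\cD(Z)$. By
Theorem~\ref{thm} it equals~$W_k(Z)$. Hence the scales built on the two
definitions coincide, for $Z$ as well as for the model cylinders. The Fourier
analytic description of the model spaces in \cite[Lemma~9.2]{A} is a separate
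Euclidean statement, which we neither use nor reprove.

\smallskip
\textbf{(b)} The weight of the predual in \eqref{neg} is written
$-\vec\omega$ in \cite[(8.5)]{A}. This has to be read as $(-\lambda,\mu)$,
which is what the duality formulas in step~(7) of the proof there require.
With $(-\lambda,-\mu)$ the theorem would be false, as the following example
shows.

Consider scalar functions on $M=(0,\infty)$ with $g=dx^2$, $\rho(x)=x$,
$J=\R$, $p=2$, and $\lambda=0$. Use the charts $x\mapsto\log_2x-n$,
$n\in\mathbb Z$, so that $\rho_\ka=2^n$, and choose $b:=\ka_*\pi_\ka$
independent of~$n$. Under the other reading, the Bessel potential space of
order $-r$ for $\mu=1$ would be our $H^{-r}(Z)$ for $\mu=-1$. Compose the map
$\psi$ for $\mu=-1$ with the map $\varphi$ for $\mu=1$. The result would be
bounded on $\ell_2(H^{-r}(Y_\ka))$. Its diagonal entries are
\[
v\mapsto b(x)^2\,\delta^{1/2}v(x,\delta t),\qquad\delta=4^n .
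\]
Their transposes $w\mapsto b(x)^2\delta^{-1/2}w(x,t/\delta)$ would thus be
uniformly bounded on $H^r(Y_\ka)$. By Plancherel's theorem, the norm of this
space dominates the $L_2$-norm of the time derivative. For the image of~$w$
the latter equals $\delta^{-1}\|b^2\pl_tw\|_2$. If $b^2\pl_tw\ne0$, this is
unbounded as $n\to-\infty$, a contradiction.

\smallskip
\textbf{(c)} We have given $\cD(Z)$ its LF-topology. This accords with
step~(1) of the proof in~\cite{A}, where test functions on $J$ with values in
a test space are identified with test functions on the product. The topology
described at the beginning of \cite[Section~8]{A} lives on the same set but
is coarser. On a fixed compact time interval each of its continuous seminorms
is dominated by one involving only finitely many time derivatives. If
infinitely many $\pi_{\ka_0},\pi_{\ka_1},\ldots$ are nonzero, this fails for
$u\mapsto\sum_n\|\pl_t^n(\varphi u)_{\ka_n}\|_\infty$. Then the upper arrow
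$\varphi$ is not continuous for that topology. All other assertions of
Theorem~\ref{thm} hold for it unchanged, because the norms $\|\cdot\|_k$
remain continuous.
\end{remarks}

\end{document}
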